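\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\medskip}

\begin{document}
\title{\Large\bf Global classical solutions to the two-dimensional compressible Navier-Stokes equations in $\R^2$ without far-field conditions}
\author{Claude}
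\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study the 2D Cauchy problem for the compressible Navier-Stokes equations with constant shear viscosity, bulk viscosity $\rho^\beta$ and pressure $\rho^\gamma$. For all $\beta>1$ and $\gamma>1$, we prove that arbitrarily large data in uniformly local Sobolev spaces generate a unique global classical solution. The data need not have a limit at infinity, be periodic, or have finite energy. Vacuum is allowed under the usual compatibility condition, provided that every disc of some fixed radius carries a fixed amount of mass. The velocity may also be unbounded: if $\kappa$ is its initial Lipschitz constant at large distances, the solution exists on $[0,1/\kappa)$, and this lifespan is optimal. This removes the far-field state, the weighted hypotheses and the restriction $\gamma\le2\beta$ from the theorem of Jiu-Wang-Xin \cite{JWX}, and takes the recent theory for $\beta>1$ beyond finite energy.

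{\bf Key Words:} compressible Navier-Stokes equations, Cauchy problem, large data, infinite energy, vacuum, sharp lifespan

\section{Introduction}

This paper concerns the isentropic compressible Navier-Stokes system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\cL_\rho u,\qquad x\in\R^2,\ t>0,
\end{array}\right.
\end{equation}
for the density $\rho\ge0$ and the velocity $u=(u_1,u_2)$. Here $\mu>0$ is a constant and
$$
\cL_\rho u=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),\qquad \lambda(\rho)=\rho^\beta,\qquad P(\rho)=\rho^\gamma .
$$
We prescribe
\begin{equation}\label{ID}
(\rho,u)(0,x)=(\rho_0,u_0)(x),
\end{equation}
but no state at infinity.

Local classical solutions of the compressible Navier-Stokes equations with bounded data and positive density go back to Nash \cite{Nash} and Itaya \cite{Itaya}. The global theory of \eqref{CNS} for large data began with Vaigant-Kazhikhov \cite{VK}, who solved the periodic problem for $\beta>3$; see also Perepelitsa \cite{P}. Vacuum was admitted in \cite{JWX2}, and Huang-Li \cite{HL1} lowered the exponent to $\beta>\frac43$. The Cauchy problem with vacuum at infinity was treated in \cite{JWX3,HL2}. For a far-field state $(\bar\rho,0)$ with $\bar\rho>0$, Jiu-Wang-Xin \cite{JWX} obtained global classical solutions when $\beta>\frac43$, $1<\gamma\le2\beta$, $\rho_0-\bar\rho\in W^{2,q}$, $u_0\in H^2$, and the initial relative energy is integrable against a weight $1+|x|^\alpha$.

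The range of $\beta$ has recently been enlarged. Fan-Jiang-Li-L\"u \cite{FJLL} reached every $\beta>1$ on the torus and in the plane with vacuum at infinity. Han-Peng \cite{HP} treated the Navier-Stokes-Poisson system with a positive far-field density and no spatial weights. The endpoint $\beta=1$ was settled by Fan-Huang-Lei \cite{FHL} on the torus, and by Li-Liang-Ye \cite{LLY} in the plane with vacuum at infinity.

All these global results start from a finite total energy, in the plane or in a period cell. They do not cover an almost periodic flow, a flow with different limits in different directions, or even a slowly decaying perturbation of $(\bar\rho,0)$. For the incompressible equations such data are covered by Giga-Matsui-Sawada \cite{GMS}; see also \cite{Zelik,Gallay}. That theory relies on the maximum principle for the vorticity, which is not available for \eqref{CNS}.

Here we solve \eqref{CNS}--\eqref{ID} for all $\beta>1$ with no decay assumption. There are two main difficulties. The first is to bound the energy in a unit disc, since energy can arrive from arbitrarily far away. We show that a bound for the mean energy on squares of side $R$ persists for a time of order $1/\ln R$, with an almost unchanged constant, on squares of side about $R(\ln R)^6$. Under iteration the losses are summable and the time steps are not. This requires $L^p$ bounds for the density with a precise dependence on $R$, which we derive from the transport equation of \cite{VK} and an estimate for the mass of fast particles.

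The second difficulty is that the logarithmic first-order estimate of \cite{P,HL1} does not tolerate a cutoff: the error terms contain the acceleration without the factor $\sqrt\rho$. We apply that estimate instead to a family of linear problems on tori of size $R$. Near the origin their solutions approximate $u$ in the energy norm with error $e^{-cR}$, and the logarithms of their higher norms grow only polynomially in $R$. This suffices to bound the integral of the effective viscous flux along particle paths. For finite energy, a direct bound for this integral by means of the logarithmic estimate is due to \cite{FJLL}. Unbounded velocities are handled by comparison with a pressureless flow, as in the work of Serre \cite{Serre} and Grassin \cite{Grassin} on the Euler equations.

Define the uniformly local spaces by $\|f\|_{W^{k,p}_\ul}=\sup_{x\in\R^2}\|f\|_{W^{k,p}(B_1(x))}$, and write $\dot f=D_tf=\partial_tf+u\cdot\nabla f$. We call a solution classical if $\rho\ge0$, $(\rho,u)$ is continuous for $t\ge0$, and $\rho_t,\nabla\rho,u_t,\nabla u,\nabla^2u$ are continuous for $t>0$. We first state the result for bounded data without vacuum.

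\begin{Theorem}\label{T1}
Let $\beta>1$, $\gamma>1$ and $2<q<\infty$. Suppose that
$$
\inf\rho_0>0,\qquad \rho_0\in W^{2,q}_\ul,\qquad u_0\in H^2_\ul .
$$
Then \eqref{CNS}--\eqref{ID} has a global classical solution. For every $T>0$, the density lies between two positive constants on $[0,T]\times\R^2$, the velocity is bounded there, and, with $\vartheta=\frac{2q-3}{2q-2}$,
\begin{equation}\label{reg}
\begin{aligned}
\sup_{0<t\le T}\Big(&\|\rho\|_{W^{2,q}_\ul}+\|\nabla u\|_{H^1_\ul}+t^{\vartheta/2}\|\nabla u\|_{W^{1,q}_\ul}\\
&+t^\vartheta\|\nabla u\|_{W^{2,q}_\ul}+t^\vartheta\|\dot u\|_{W^{1,q}_\ul}\Big)<\infty .
\end{aligned}
\end{equation}
It is the only classical solution on $[0,T]$ with the weaker property
\begin{equation}\label{uniq}
\sup_{t\le T}\|\rho\|_{W^{1,\infty}}+\int_0^T\big(\|\nabla u\|_\infty^2+\|\dot u\|_\infty+t\|\dot u\|_\infty^2\big)dt<\infty .
\end{equation}
\end{Theorem}

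The general result allows vacuum and unbounded velocities. If $\nabla u_0\in H^1_\ul$, the oscillation of $u_0$ on unit discs is bounded. Hence the following number is finite:
$$
\kappa=\lim_{R\to\infty}\ \sup_{|x-y|\ge R}\frac{|u_0(x)-u_0(y)|}{|x-y|}.
$$

\begin{Theorem}\label{T2}
Let $\beta>1$, $\gamma>1$ and $2<q<\infty$. Suppose that, for some $L_0>0$,
\begin{equation}\label{data}
0\le\rho_0\in W^{2,q}_\ul,\qquad \inf_{x\in\R^2}\int_{B_{L_0}(x)}\rho_0\,dy>0,\qquad \nabla u_0\in H^1_\ul,
\end{equation}
and that, for some $g\in L^2_\ul$,
\begin{equation}\label{cc}
\cL_{\rho_0}u_0-\nabla P(\rho_0)=\sqrt{\rho_0}\,g .
\end{equation}
Then \eqref{CNS}--\eqref{ID} has a classical solution on $[0,1/\kappa)\times\R^2$, where $1/0=\infty$. For every $T<1/\kappa$ it satisfies \eqref{reg} and is unique in the class \eqref{uniq}. In particular, it is global if $u_0$ is bounded.
\end{Theorem}

\begin{Remark}
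The lifespan is optimal for every $\kappa>0$ and all $\beta,\gamma$. Indeed,
$$
\rho=(1-\kappa t)^{-2},\qquad u=-\frac{\kappa x}{1-\kappa t}
$$
solves \eqref{CNS}, has data satisfying \eqref{data}--\eqref{cc}, and blows up at $t=1/\kappa$. The mass condition in \eqref{data} cannot simply be omitted either: if $\rho\equiv0$, every velocity depending only on $t$ is a solution.
\end{Remark}

\begin{Remark}
The data of Theorems 1.1 and 1.2 in \cite{JWX} satisfy \eqref{data}--\eqref{cc} with $\kappa=0$, whether or not the weighted conditions imposed there hold. Our theorems do not cover vacuum at infinity or the endpoint $\beta=1$ of \cite{FHL,LLY}. We use $\beta>1$ in Lemmas \ref{Lmom}, \ref{Len} and \ref{Lden}, and leave the endpoint open for non-decaying data.
\end{Remark}

Section 2 introduces the reference flow and collects some inequalities. Section 3 contains the a priori estimates, and the theorems are proved in Section 4.

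\medskip
\noindent\emph{Notations.} $B_R(x)$ is the disc of centre $x$ and radius $R$, and $B_R=B_R(0)$. Squares have sides parallel to the axes. The $L^p$ norm is $\|\cdot\|_p$, and $p'$ is the conjugate exponent. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl f=\partial_1f_2-\partial_2f_1$, and we sum over repeated indices.

\section{Preliminaries}

Put $\nu=2\mu+\lambda$ and $\St(f)=\mu\nabla f+(\mu+\lambda)(\dv f)\mathbb I$, so that
$$
\cL_\rho f=\dv\St(f)=\nabla(\nu\dv f)+\mu\nabla^\perp\curl f .
$$
As in \cite{VK}, we use the effective viscous flux $F=\nu\dv u-P$, the vorticity $\omega=\curl u$, and $\Theta(\rho)=2\mu\ln\rho+\rho^\beta/\beta$. For positive density, \eqref{CNS} reads
\begin{equation}\label{flux}
D_t\Theta(\rho)=-F-P,\qquad \rho\dot u=\nabla F+\mu\nabla^\perp\omega .
\end{equation}

\begin{Lemma}\label{Lref}
Let $\nabla u_0\in H^1_\ul$ and $0<T<1/\kappa$. There is a smooth field $U_0$ with $T\,{\rm Lip}(U_0)<1$ and $u_0-U_0\in H^2_\ul$. If $u_0$ is bounded, one can take $U_0=0$.
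\end{Lemma}
\pf Fix $\kappa'\in(\kappa,1/T)$. For large $R$, the restriction of $u_0$ to a maximal $R$-separated set is $\kappa'$-Lipschitz. Extend it by Kirszbraun's theorem and mollify at scale one. Then $\nabla U_0$ and $\nabla^2U_0$ are bounded. So is $u_0-U_0$, because every point is within distance $R$ of the set. \qed

Given such a $U_0$, fix $c_1$ with $0<c_1\le1-T\,{\rm Lip}(U_0)$. For $t\le T$ define
$$
\Phi_t(a)=a+tU_0(a),\qquad U(t,\Phi_t(a))=U_0(a),\qquad V=u-U .
$$
Then $\Phi_t$ is a diffeomorphism of $\R^2$, and
\begin{equation}\label{ref}
\begin{gathered}
c_1|a-a'|\le|\Phi_t(a)-\Phi_t(a')|\le2|a-a'|,\qquad |\nabla U|\le C,\\
U_t+U\cdot\nabla U=0,\qquad \dot V=\dot u-V\cdot\nabla U .
\end{gathered}
\end{equation}
We call $\Phi_t^{-1}(x)$ the \emph{label} of the point $x$ at time $t$. Let $X(t,y)$ be the flow of $u$. The label of a particle $X(t,y)$ moves with speed at most $|V|/c_1$. For a square $Q$ of side $R$ we write, at time $t$,
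$$
\av{f}_Q=R^{-2}\int_{\Phi_t(Q)}f\,dx,\qquad \|f\|_{p,Q}=\av{|f|^p}_Q^{1/p}.
$$

\begin{Lemma}\label{Lpo}
For $2\le p<\infty$, $\rho\ge0$ with $\av\rho_Q>0$, and $C=C(c_1,\gamma)$,
$$
\|f\|_{p,Q}\le C\av{\rho}_Q^{-1/2}\|\sqrt\rho f\|_{2,Q}+C\Big[\sqrt p+\Big(\frac{\|\rho\|_{\gamma,Q}}{\av\rho_Q}\Big)^{1/4}\Big]R\|\nabla f\|_{2,Q}.
$$
\end{Lemma}
\pf Let $\bar f$ be the mean of $f\circ\Phi_t$ on $Q$. The Sobolev-Poincar\'e inequality gives $\|f-\bar f\|_{p,Q}\le C\sqrt pR\|\nabla f\|_{2,Q}$. With $\frac1s=\frac34+\frac1{4\gamma}$ we have
$\av\rho_Q|\bar f|\le\av{\rho|f|}_Q+\|\rho\|_{s,Q}\|f-\bar f\|_{s',Q}$ and $\|\rho\|_{s,Q}\le\av\rho_Q^{3/4}\|\rho\|_{\gamma,Q}^{1/4}$. \qed

Next we localize the operator $\Delta^{-1}\dv$. Fix a radial $0\le\eta\in C_c^\infty(B_1)$ of integral one, and set
$$
\eta_\ell=\ell^{-2}\eta(\cdot/\ell),\qquad K_\ell(z)=\frac{z}{2\pi|z|^2}\int_{|y|>|z|}\eta_\ell(y)\,dy .
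$$
The field $K_\ell$ is a gradient, is supported in $B_\ell$, and its divergence is the Dirac mass minus $\eta_\ell$. Moreover $|K_\ell|+|\ell\partial_\ell K_\ell|+|z||\nabla K_\ell|\le C/|z|$. By the Calder\'on-Zygmund theorem, $f\mapsto\partial_j(K_\ell*f)$ has norm at most $Cp$ on $L^p$ for $p\ge2$. Convolution of two vector fields includes the scalar product.

\begin{Lemma}\label{Lker}
For smooth scalar functions $h$ and $k$,
\begin{equation}\label{k1}
h=\eta_\ell*h+K_\ell*(\nabla h+\nabla^\perp k).
\end{equation}
If $(\rho,u)$ is a smooth solution of the continuity equation, $f$ is a smooth vector field and $\ell=\ell(t)>0$ is $C^1$, then
\begin{equation}\label{k2}
K_\ell*(\rho\dot f)=D_t[K_\ell*(\rho f)]-\ell'(\partial_\ell K_\ell)*(\rho f)-G_\ell[u,f],
\end{equation}
where
$$
G_\ell[v,f](x)=\int\big(v_j(x)-v_j(y)\big)\,\partial_jK_\ell(x-y)\cdot(\rho f)(y)\,dy .
$$
\end{Lemma}
\pf The first identity follows from the divergence and curl of $K_\ell$. The second follows from $\rho\dot f=\partial_t(\rho f)+\partial_j(u_j\rho f)$ and $G_\ell[v,f]=v_j\partial_j(K_\ell*(\rho f))-\partial_j(K_\ell*(v_j\rho f))$. \qed

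We shall use the norm
$$
\|f\|_*=\|f\|_{L^\infty(B_2)}+\sup_{x\in B_1}\int_{B_1(x)}\frac{|f(x)-f(y)|}{|x-y|^2}dy .
$$
For $\ell\le1$ it satisfies
\begin{equation}\label{Gstar}
\|G_\ell[v,f]\|_{L^\infty(B_1)}\le C\|\rho\|_\infty\|v\|_*\|f\|_* .
\end{equation}
The next inequalities are of Brezis-Gallouet type \cite{BG}.

\begin{Lemma}
For $N\ge1$, $0<\ell\le1$, $x\in B_1$ and $s\in\{1,\frac32\}$,
\begin{align}
\|f\|_{L^\infty(B_2)}+N^{-1}\|f\|_*&\le C\sqrt N\|f\|_{H^1(B_3)}+Ce^{-N}\|\nabla f\|_{L^4(B_3)},\label{log1}\\
\int_{B_\ell(x)}\frac{|f(y)|}{|x-y|^s}dy&\le C\ell^{2-s}(1+|\ln\ell|)^{1/2}\|f\|_{H^1(B_3)}.\label{log2}
\end{align}
\end{Lemma}
\pf We use $\|f\|_{L^p(B_3)}\le C\sqrt p\|f\|_{H^1(B_3)}$ and $|f(x)-f(y)|\le C|x-y|^{1/2}\|\nabla f\|_{L^4(B_3)}$. For \eqref{log1}, compare $f$ with its mean on a disc of radius $e^{-2N}$ and take $p=2N$. Then split the integral in $\|f\|_*$ at that radius. For \eqref{log2}, apply H\"older's inequality with $p=8+|\ln\ell|$. \qed

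Finally we recall four known facts.

\begin{Lemma}\label{Lknown}
\begin{itemize}
\item[(1)] On a square torus, with $C$ independent of its size,
$$\Big|\int f\,\nabla h\cdot\nabla^\perp k\,dx\Big|\le C\|\nabla f\|_2\|\nabla h\|_2\|\nabla k\|_2 .$$
\item[(2)] If $q>2$ and $\|\dv f\|_\infty+\|\curl f\|_\infty+\|\nabla f\|_{L^2_\ul}\le h$, then
$$\|\nabla f\|_\infty\le Ch\ln\big(e+h^{-1}\|\nabla^2f\|_{L^q_\ul}\big).$$
\item[(3)] For $q>2$ and smooth $\rho>0$, $\ \|\rho^{-1}|\nabla\rho|^2\|_{L^q_\ul}\le C(q)\|\rho\|_{W^{2,q}_\ul}$.
\item[(4)] For smooth periodic data with positive density, \eqref{CNS} has a smooth periodic solution with positive density on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|1/\rho\|_\infty+\|\rho\|_{W^{2,q}_\ul}+\|u\|_{W^{3,q}_\ul}$ is unbounded as $t\uparrow T^*$.
\end{itemize}
\end{Lemma}
\pf Part (1) is the Jacobian estimate of \cite{CLMS}, which is invariant under scaling. Part (4) is the classical local theory \cite{Nash,Itaya,Sol,VK}.

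Part (2) is a local form of the inequality in \cite{BKM}. For $\ell\le1$, the function $(\eta_\ell-\eta_1)*\nabla f$ is a sum of convolutions of $\dv f$ and $\curl f$ with entries of $\nabla(K_1-K_\ell)$, whose $L^1$ norm is at most $C\ln(e/\ell)$. Hence $\|\nabla f\|_\infty\le Ch\ln(e/\ell)+C\ell^{1-2/q}\|\nabla^2f\|_{L^q_\ul}$, and we optimize in $\ell$.

Part (3) is a local form of \cite{LV}. For a unit cutoff $\phi$, let $I=\int\phi^{2q}|\partial_1\rho|^{2q}\rho^{-q}$. Write $\rho^{-q}\partial_1\rho=(1-q)^{-1}\partial_1\rho^{1-q}$ and integrate by parts. This gives $I\le CI^{1-1/q}\|\rho\|_{W^{2,q}_\ul}$, and the same holds for $\partial_2$. \qed

\section{A priori estimates}

Fix $T>0$. In this section $(\rho,u)$ is a smooth, spatially periodic solution with positive density on $[0,T']$, where $T'\le T$. The field $U_0$ is smooth, has the same period, and satisfies $T\,{\rm Lip}(U_0)\le1-c_1$. The constants $c,C$ may depend on $\mu,\beta,\gamma,q,T,c_1,L_0$, on a positive lower bound for the infimum in \eqref{data}, and on an upper bound for
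\begin{equation}\label{dep}
\|\rho_0\|_{W^{2,q}_\ul}+\|u_0-U_0\|_{H^1_\ul}+\|g\|_{L^2_\ul}.
\end{equation}
They do not depend on the period, on $T'$, or on $\inf\rho_0$. Periodicity only ensures that the suprema below are finite and continuous in time.

\step{Step 1. Local energy inequality:}

Set
$$
E=1+\tfrac12\rho|V|^2+\frac{P}{\gamma-1}+\lambda,\qquad \cD=\mu|\nabla u|^2+(\mu+\lambda)(\dv u)^2,
$$
and $J=(E+P)V-\St(u)^{\top}V$. Multiply the momentum equation by $V$ and use \eqref{ref}, $\dot P=-\gamma P\dv u$ and $\dot\lambda=-\beta\lambda\dv u$. This gives
$$
E_t+\dv(EU+J)+\cD=(\St(u)-P\mathbb I-\rho V\otimes V):\nabla U+\big(1-(\beta-1)\lambda\big)\dv u .
$$
Since $|\St(u)|+(1+\lambda)|\dv u|\le C\sqrt{(1+\lambda)\cD}$, there is a constant $c_0$ such that
\begin{equation}\label{lei}
E_t+\dv(EU+J)+\tfrac12\cD\le c_0E,\qquad |J|\le C\big(E+\sqrt{(1+\lambda)\cD}\big)|V| .
\end{equation}
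Define
$$
\cH(R,t)=\sup_{s\le t}\ \sup_{|Q|=R^2}\Big[e^{-c_0s}\av{E}_Q(s)+\frac12\int_0^se^{-c_0\tau}\av{\cD}_Q(\tau)\,d\tau\Big].
$$
Fix $H_0\ge1$, depending only on the quantities listed above, with $\cH(R,0)\le H_0$ for all $R\ge1$. For integers $\Lambda\ge1$, subdivision gives $\cH(\Lambda R,t)\le\cH(R,t)$.

\begin{Lemma}\label{Ltr}
For $S\ge1$, integers $\Lambda\ge1$ and $0\le t_0\le t_1\le T'$,
$$
\cH(\Lambda S,t_1)\le\Big(1+\frac2\Lambda\Big)^2\cH(S,t_0)+\frac{C}{\Lambda S}\sup_{|Q|=S^2}\int_{t_0}^{t_1}\av{|J|}_Q\,dt .
$$
\end{Lemma}
\pf Take $0\le\phi_0\le1$ equal to one on a square of side $\Lambda S$, supported in the concentric square of side $(\Lambda+2)S$, with $|\nabla\phi_0|\le C/S$. The function $\phi=\phi_0\circ\Phi_t^{-1}$ satisfies $\phi_t+U\cdot\nabla\phi=0$. Multiply \eqref{lei} by $e^{-c_0t}\phi$, integrate from $t_0$, and add the dissipation on $[0,t_0]$ to both sides. The support of $\phi_0$ is covered by $(\Lambda+2)^2$ squares of side $S$, and that of $\nabla\phi_0$ by $4\Lambda+4$ of them. \qed

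In the next two lemmas we assume that
\begin{equation}\label{HR}
\cH(R,t_1)\le20H_0 .
\end{equation}
Write $d_Q=1+\|\nabla u\|_{2,Q}$. Under \eqref{HR}, squares of side $R$ satisfy $\av E_Q\le C$ on $[0,t_1]$ and $\int_0^{t_1}d_Q^2dt\le C$.

\begin{Lemma}\label{LV}
Let $L\ge1$ be an integer. There is $R_*(L)$ such that, if \eqref{HR} holds with $R\ge R_*(L)$, then for $t\le t_1$, $p\ge2$ and all squares of side $R$,
$$
\av\rho_Q\ge c,\qquad \|V\|_{p,Q}\le C\sqrt p\,Rd_Q,\qquad \|V\|_{2,Q}^2\le C+CL^{-1}R^2d_Q^2 .
$$
The constants $c,C$ are independent of $L$, $R$ and $p$.
\end{Lemma}
\pf Let $Q'$ have side $R/L$. Take a cutoff $\phi_0$ supported in $Q'$ and equal to one on the concentric square of half the side. With $\phi=\phi_0\circ\Phi_t^{-1}$ we have $\frac d{dt}\int\rho\phi=\int\rho V\cdot\nabla\phi$. Since $\rho|V|\le CE$, the mass condition in \eqref{data} gives
$$
\int_{\Phi_t(Q')}\rho\,dx\ge2c(R/L)^2-CLR\ge c(R/L)^2
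$$
for $R\ge R_*(L)$. This proves the first assertion, and Lemma \ref{Lpo} gives the second. As $\|\rho\|_{\gamma,Q'}\le CL^2$, the same lemma gives
$$
\|V\|_{2,Q'}^2\le C\av{\rho|V|^2}_{Q'}+CL(R/L)^2\|\nabla V\|_{2,Q'}^2 .
$$
Average this over the $L^2$ subsquares of $Q$. \qed

\step{Step 2. Density estimates on large squares:}

The exact power of $R$ in the next lemma is needed in Step 3.

\begin{Lemma}\label{Lmom}
Let $\alpha=\frac4{\beta-1}$. If \eqref{HR} holds with $R\ge R_*(1)$, then for $t\le t_1$, $p\ge2$ and all squares of side $R$,
$$
\|\rho\|_{p,Q}\le Cp^\alpha R^{\frac2{\beta-1}} .
$$
\end{Lemma}
\pf Let $Y=1+\sup p^{-\alpha}\|\rho\|_{p,Q}$, the supremum being over all such $t,p,Q$. It is finite. Put $\psi=K_R*(\rho V)$. By \eqref{flux}, \eqref{ref} and Lemma \ref{Lker},
\begin{equation}\label{tr}
D_t(\Theta(\rho)+\psi)\le\mathcal G:=|\eta_R*F|+|G_R[V,V]|+|G_R[U,V]|+|K_R*(\rho V\cdot\nabla U)| .
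\end{equation}
Tile the plane with translates of $Q$. On $\Phi_t(Q)$ these convolutions involve a bounded number of neighbouring tiles $Q'$, and $\sum'$ denotes the sum over them.

Both $\psi$ and the last two terms of $\mathcal G$ are bounded by $C(|z|^{-1}{\bf 1}_{B_R})*(\rho|V|)$. Apply Young's inequality with both factors in $L^{2p/(p+1)}$. It bounds the $\|\cdot\|_{p,Q}$ norm of this function by
$$
C\sqrt pR\,{\sum}'\|\rho\|_{p,Q'}^{1/2}\|\sqrt\rho V\|_{2,Q'}\le Cp^{\alpha+1}RY .
$$
Next, $|\eta_R*F|\le C\sum'\av{E+\cD}_{Q'}$. The Calder\'on-Zygmund bound and Lemma \ref{LV} give
$$
\|G_R[V,V]\|_{p,Q}\le Cp\,{\sum}'\|\rho\|_{3p,Q'}\,{\sum}'\|V\|_{3p,Q'}^2\le Cp^{\alpha+2}R^2Y{\sum}'d_{Q'}^2 .
$$
Therefore
\begin{equation}\label{src}
\sup_{t\le t_1}\|\psi\|_{p,Q}+\int_0^{t_1}\|\mathcal G\|_{p,Q}\,dt\le Cp^{\alpha+2}R^2Y .
\end{equation}

We integrate \eqref{tr} along particle paths. Let $a(s,y)=\Phi_s^{-1}(X(s,y))$, and give the particles the measure $\mathfrak m=R^{-2}\rho_0(y)dy$. For every tile $Q'$, conservation of mass and $\|\rho\|_{\gamma,Q'}\le C$ give
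\begin{equation}\label{mass}
\big\|f(s,X(s,\cdot)){\bf 1}_{\{a(s,\cdot)\in Q'\}}\big\|_{L^k(\mathfrak m)}=\av{\rho|f|^k}_{Q'}^{1/k}\le C\|f\|_{\gamma'k,Q'},\qquad k\ge2 .
\end{equation}
Fix $t\le t_1$ and an integer $n$. Let $Q^*$ be the square concentric with $Q$ of side $(2n+1)R$. Among the particles with $a(t,y)\in Q$, call \emph{slow} those whose label stays in $Q^*$ during $[0,t]$, and call the others \emph{fast}.

Divide $[0,t]$ into $n$ equal intervals. For a fast particle there is a last interval $I$ during which its label is at some moment at distance at least $R$ from its position at the right endpoint of $I$. That position lies in a tile $Q'\subset Q^*$. If $3Q'$ is the concentric square of side $3R$, then
$$
\int_I|V(s,X(s,y))|\,{\bf 1}_{\{a(s,y)\in3Q'\}}ds\ge c_1R .
$$
By \eqref{mass}, Lemma \ref{LV} and $\int_Id_{Q''}ds\le Cn^{-1/2}$ for every tile $Q''$, the left side has $L^k(\mathfrak m)$ norm at most $CR\sqrt{k/n}$. By Chebyshev's inequality, the fast particles have measure at most $n(2n+1)^2(C_1\sqrt{k/n})^k$.

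Take $k=Np$, with $N\ge1$ to be chosen, and $n=\lceil e^2C_1^2k\rceil$. The measure is then at most $Ce^{-Np/2}$. H\"older's inequality and \eqref{mass} yield
$$
\|\rho^\beta(t,X(t,\cdot)){\bf 1}_{\rm fast}\|_{L^p(\mathfrak m)}\le Ce^{-N/4}\|\rho^\beta\|_{2\gamma'p,Q}\le Ce^{-N/4}(p^\alpha Y)^\beta .
$$
Along a slow path, \eqref{tr} gives $\rho^\beta(t)\le C(1+|\psi(0)|+|\psi(t)|+\int_0^t\mathcal G\,ds)$. We sum \eqref{src} over the tiles of $Q^*$, and use \eqref{mass} and $\alpha+4=\alpha\beta$:
$$
\|\rho^\beta(t,X(t,\cdot)){\bf 1}_{\rm slow}\|_{L^p(\mathfrak m)}\le Cn^2p^{\alpha+2}R^2Y\le CN^2p^{\alpha\beta}R^2Y .
$$
Since $\|\rho\|_{p,Q}^\beta\le C+C\av{\rho^{\beta p+1}}_Q^{1/p}$, we obtain
$Y^\beta\le CN^2R^2Y+Ce^{-N/4}Y^\beta$, with $C$ independent of $N$. Fixing $N$ large gives $Y^{\beta-1}\le CR^2$. \qed

\step{Step 3. Uniformly local energy estimates:}

\begin{Lemma}\label{Len}
There is $R_1\le C$ such that, for $t\le T'$, $p<\infty$ and all squares of side $R_1$,
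\begin{equation}\label{ul1}
\av\rho_Q\ge c,\qquad \|\sqrt\rho V\|_{L^2_\ul}\le C,\qquad \|\rho\|_{L^p_\ul}\le C_p .
\end{equation}
Moreover,
\begin{equation}\label{ul2}
\sup_{a\in\R^2}\int_0^{T'}\|V\|_{H^1(B_1(\Phi_t(a)))}^2dt\le C .
\end{equation}
\end{Lemma}
\pf We claim that there are $\delta>0$ and $C_2$ with the following property. If $R$ is large, $p=\ln R$, $\Lambda=\lceil p^3\rceil$ and $\cH(R,t_0)\le2H_0$, then
\begin{equation}\label{claim}
\cH(\Lambda^2R,t_2)\le\cH(R,t_0)+\frac{C_2}{\Lambda},\qquad t_2=\min\Big\{T',\,t_0+\frac\delta p\Big\}.
\end{equation}

Put $S=\Lambda R$. We may assume $S\le R^2$, $p\ge8+\beta$ and $\delta\le1$. Note that $\cH(S,t_0)\le2H_0$. Let $t_1\in[t_0,t_2]$ be any time with $\cH(S,t_1)\le20H_0$, and let $I=[t_0,t_1]$. We estimate the flux on squares $Q$ of side $S$, using Lemmas \ref{LV} and \ref{Lmom} at that scale.

These lemmas give $\|E\|_{2,Q}\le R^Cd_Q^2$. Since $R^{1/p}=e$, it follows that
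$\|E\|_{p',Q}\le\av E_Q^{1-2/p}\|E\|_{2,Q}^{2/p}\le Cd_Q^{4/p}$. Hence
\begin{equation}\label{conv}
\int_I\av{E|V|}_Qdt\le C\sqrt pS\int_Id_Q^{1+4/p}dt\le C\sqrt pS(\delta/p)^{\frac12-\frac2p}\le C\delta^{1/4}S .
\end{equation}

For the viscous flux, set $\rho_*=S^{2/(\beta-1)}$ and $\lambda_*=(\rho^{\beta/2}-\rho_*^{\beta/2})_+^2$. Then
\begin{equation}\label{split}
\lambda\le4S^2\rho+4\lambda_*,\qquad |\partial_t\lambda_*+\dv(\lambda_*u)|\le C\sqrt{\lambda_*\cD}.
\end{equation}
At time $t_0$ we may apply Lemma \ref{Lmom} at the smaller scale $R$. For large $R$ it gives
$$
\av{\lambda_*}_Q(t_0)\le\rho_*^{\beta-p}\av{\rho^p}_Q\le\rho_*^\beta\big(Cp^\alpha\Lambda^{-\frac2{\beta-1}}\big)^p\le R^C\big(Cp^{-\frac2{\beta-1}}\big)^p\le\frac1R .
$$
Let $\mathcal B=\sup_{t\in I}\sup_Q\av{\lambda_*}_Q$. As $\|\lambda_*\|_{2,Q}\le R^C$, interpolation gives $\|\lambda_*\|_{p',Q}\le C(\mathcal B+R^{-1})$. Thus
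\begin{equation}\label{lst}
\av{\lambda_*|V|^j}_Q\le C(\mathcal B+R^{-1})(\sqrt pSd_Q)^j,\qquad j=1,2 .
\end{equation}
Test the second inequality of \eqref{split} with the cutoff of Lemma \ref{Ltr} for a single square of side $S$. By \eqref{lst} with $j=1$,
$$
\mathcal B\le9R^{-1}+C\sqrt{\mathcal B\delta/p}+C\sqrt\delta\,(\mathcal B+R^{-1}).
$$
For small $\delta$ this gives $\mathcal B\le C(\delta/p+R^{-1})$. Now \eqref{split}, \eqref{lst} with $j=2$, and the last assertion of Lemma \ref{LV} give
$$
\int_I\av{(1+\lambda)|V|^2}_Qdt\le CS^2\big(\delta+L^{-1}+p/R\big).
$$
Together with \eqref{lei}, \eqref{conv} and the Cauchy-Schwarz inequality, this yields
\begin{equation}\label{Jb}
S^{-1}\int_I\av{|J|}_Qdt\le C\big(\delta^{1/4}+L^{-1/2}+(p/R)^{1/2}\big).
\end{equation}
Fix $\delta$ small and $L$ large, and then take $R$ large. Lemma \ref{Ltr} with ratio one gives $\cH(S,t_1)\le18H_0+1\le19H_0$. By continuity we may take $t_1=t_2$. Lemma \ref{Ltr} with ratio $\Lambda$ and \eqref{Jb} now prove \eqref{claim}.

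We iterate \eqref{claim}, starting from $t_0=0$. The logarithms $p_j$ of the successive scales satisfy $p_j+1\le p_{j+1}\le p_j+7\ln p_j$. Hence
$$
p_0+j\le p_j\le C(p_0)(j+2)\ln(j+2).
$$
Choose $p_0$ so large that $C_2\sum_jp_j^{-3}\le H_0$. The hypothesis of \eqref{claim} then holds at every step. On the other hand $\sum_j\delta/p_j=\infty$. After a bounded number of steps we reach $\cH(R_1,T')\le2H_0$ with $R_1\le C$. Lemmas \ref{LV} and \ref{Lmom} at scale $R_1$ finish the proof. \qed

\step{Step 4. Weighted estimates for the linear momentum equation:}

For a label $a$ and $0<\delta_0\le1$, set
$$
w=w_a=e^{-\delta_0|\Phi_t^{-1}(x)-a|},\qquad \|r\|_w^2=\int w(|r|^2+|\nabla r|^2)dx .
$$
Then $|\nabla w|\le C\delta_0w$ and $\dot w=V\cdot\nabla w$. The values of $w$ are comparable on each cell $\Phi_t(Q)$ of side $R_1$. By \eqref{ul1}, $1+\lambda+\rho|V|$ is bounded in $L^{3/2}_\ul$. Lemma \ref{Lpo} and the embedding $H^1\subset L^6$, summed over cells, give
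$$
\int w(1+\lambda+\rho|V|)|r|^2dx\le C\|r\|_w^2\le C\int w(\rho|r|^2+|\nabla r|^2)dx,
$$
with $C$ independent of $\delta_0$. Also $\St(r):\nabla(wr)\ge\frac\mu2w|\nabla r|^2-C\delta_0^2w(1+\lambda)|r|^2$. We can therefore fix $\delta_0$ so that
\begin{equation}\label{coer}
\int\Big[\St(r):\nabla(wr)-\rho|V||\nabla w||r|^2+w\rho|r|^2\Big]dx\ge c\|r\|_w^2 .
\end{equation}

\begin{Lemma}\label{Llin}
\begin{itemize}
\item[(1)] If $\rho\dot r-\cL_\rho r=f+\dv\cQ$ on $I=[t_0,t_1]$, then
\begin{align*}
\sup_I\int w\rho|r|^2dx+\int_I\|r\|_w^2dt\le{}&C\int w\rho|r|^2(t_0)\,dx\\
&+C\int_I\!\int w\big(\|f\|_{L^{4/3}(B_1(x))}^2+|\cQ|^2\big)dxdt .
\end{align*}
\item[(2)] If $\cL_\rho r=\rho f+\dv\cQ$ at a fixed time, then
$$
\|r\|_{H^1_\ul}^2\le C\big(\|\sqrt\rho r\|_{L^2_\ul}^2+\|\sqrt\rho r\|_{L^2_\ul}\|\sqrt\rho f\|_{L^2_\ul}+\|\cQ\|_{L^2_\ul}^2\big).
$$
\end{itemize}
\end{Lemma}
\pf Multiply by $wr$ and use \eqref{coer}. In (1), use
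$\int w|f||r|\le C\int w\|f\|_{L^{4/3}(B_1(x))}\|r\|_{H^1(B_1(x))}dx$ and Gronwall's inequality. In (2), take the supremum over $a$. \qed

This step uses only the continuity equation, \eqref{ref} and \eqref{ul1}.

\step{Step 5. First-order estimates for localized problems:}

Set
$$
M=2+\sup_{[0,T']\times\R^2}\rho,\qquad \varepsilon=\frac{\min\{1,\beta-1\}}{10},\qquad R_0=\max\{M^\varepsilon,C_3\},
$$
where $C_3$ is a large constant fixed below. All constants are independent of $M$. For $R\ge R_0$, every fixed power of $M$ is at most $R^C$. Let $T_1\in(0,T']$ be such that
\begin{equation}\label{disp}
|X(t,y)-\Phi_t(y)|\le R_0\qquad\text{for all }y\in\R^2,\ t\le T_1 .
\end{equation}
Lemma \ref{Lpath} will show that one can take $T_1=T'$.

By the \emph{frame of a label} $a$ we mean the Galilean frame in which $x,u,U$ are replaced by $x-\Phi_t(a)$, $u-U_0(a)$, $U-U_0(a)$. The equations, \eqref{ul1}, \eqref{ul2} and \eqref{disp} are unchanged. In this frame $\Phi_t(0)=0$ and $|U|\le C|x|$. We work in any such frame, and the estimates are uniform in $a$.

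\begin{Lemma}\label{Lloc}
For each $R\ge R_0$ there is a smooth solution $v=v_R$ of
$$
\rho\dot v=\cL_\rho v-\nabla P\qquad\text{in }[0,T_1]\times B_R,
$$
and there are functions $Z(t)\ge1$ and $A(t)\ge0$, such that
\begin{gather}
\int_0^{T_1}Z^2dt\le CR^4,\qquad \sup_{t\le T_1}\ln Z+\int_0^{T_1}\Big(A^2+\frac{|Z'|}Z\Big)dt\le CMR^4,\label{Z1}\\
\sup_{t\le T_1}\|\sqrt\rho(u-v)\|_{L^2(B_3)}+\|u-v\|_{L^2(0,T_1;H^1(B_3))}\le Ce^{-cR}.\label{Z2}
\end{gather}
With $F_v=\nu\dv v-P$, the following bounds hold for the norms on $B_3$:
\begin{equation}\label{Z3}
\begin{gathered}
\|v\|_{H^1}+\|F_v\|_1+M^{-\beta/2}\|F_v\|_2\le CZ,\\
\|\nabla F_v\|_2\le\sqrt MAZ,\qquad \|\nabla v\|_4\le R^CZ(1+A)^{1/2}.
\end{gathered}
\end{equation}
\end{Lemma}
\pf \emph{Construction.} Put $R'=R/c_1$. Take cutoffs $\zeta$ and $\chi$ at scale $R$, equal to one on $B_{2R'}$ and $B_{8R'}$, and supported in $B_{3R'}$ and $B_{9R'}$, respectively. Regard $b=\chi u$ as a field on the torus of side $20R'$. On this torus solve
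$$
\sigma_t+\dv(\sigma b)=0,\qquad \sigma(0)=\zeta\rho_0+\epsilon_0(1-\zeta),\qquad \epsilon_0>0 .
$$
By \eqref{disp}, particles starting in $B_{3R'}$ stay in $B_{7R'}$, where $b=u$. Every particle found in $B_R$ started in $B_{2R'}$. Hence $\sigma=\rho$ in $B_R$. By linearity, $0<\sigma\le\rho+1\le M$ if $\epsilon_0$ is small enough. No estimate below depends on $\epsilon_0$.

Let $v$ be the smooth periodic solution of the linear parabolic system
$$
\sigma(v_t+b\cdot\nabla v)=\cL_\sigma v-\nabla P(\sigma),\qquad v(0)=\chi u_0 .
$$
In the proof of \eqref{Z1} and \eqref{Z3}, norms are taken on the torus, $\nu$ and $P$ are evaluated at $\sigma$, and $D_t=\partial_t+b\cdot\nabla$. Set $\omega_v=\curl v$ and
$$
Z^2=R^4+\int\Big(\mu\omega_v^2+\frac{F_v^2}\nu\Big)dx,\qquad A=\frac{\|\sqrt\sigma\dot v\|_2}Z .
$$
By \eqref{ul1} and \eqref{ul2},
$$
\int(\nu+P^4)dx+\int_0^{T_1}\|\nabla b\|_2^2dt\le CR^2 .
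$$
In particular $\|\nabla v\|_2\le CZ$. Initially $\|\sqrt\sigma v\|_2+Z\le CR^2$. Multiplying the equation by $v$ gives
\begin{equation}\label{env}
\sup_{t\le T_1}\|\sqrt\sigma v\|_2^2+\int_0^{T_1}Z^2dt\le CR^4 .
\end{equation}
If $C_3$ is large compared with $R_1$, the first line of \eqref{Z3} follows from \eqref{env}, \eqref{ul1} and Lemma \ref{Lpo}.

\emph{The logarithmic estimate.} We follow \cite{P,HL1,JWX}. The two terms in $\sigma\dot v=\nabla F_v+\mu\nabla^\perp\omega_v$ are orthogonal, so $\|\nabla F_v\|_2$ and $\mu\|\nabla\omega_v\|_2$ are at most $\sqrt MAZ$. Poincar\'e's inequality on unit cells and $\|F_v\|_1\le CRZ$ give $\|F_v\|_{H^1}\le CZ(\sqrt MA+R)$. Let $s=2\varepsilon/\beta$. By the H\"older and Gagliardo-Nirenberg inequalities,
$$
\Big\|\frac{F_v^2}\nu\Big\|_2\le CZ^{1-s}\|F_v\|_{2(1+s)/s}^{1+s}\le CZ^{1-s}\|F_v\|_2^s\|F_v\|_{H^1}\le CM^\varepsilon Z\|F_v\|_{H^1}.
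$$
We also have $\|\omega_v\|_4^2\le CZ\|\omega_v\|_{H^1}$ and $\|\nabla v\|_4\le C(\|\dv v\|_4+\|\omega_v\|_4)$. Since $M^\varepsilon\le R$,
\begin{equation}\label{L4}
\|\nabla v\|_4^2+\|F_v^2/\nu\|_2+\|P\|_4^2\le CRZ^2(\sqrt MA+R).
\end{equation}
This completes \eqref{Z3}.

Multiplying the equation by $\dot v$ gives $A^2Z^2=-\int(F_v\dv\dot v+\mu\omega_v\curl\dot v)dx$. Here
$$
\dv\dot v=D_t\frac{F_v+P}\nu+\dv b\,\dv v+\mathcal J,\qquad |\curl\dot v-D_t\omega_v|\le C|\nabla b||\nabla v|,
$$
where $\mathcal J=\partial_ib_j\partial_jv_i-\dv b\,\dv v$ is a sum of two Jacobians. Moreover $|D_t(1/\nu)|\le C|\nabla b|/\nu$ and $|D_t(P/\nu)|\le CP|\nabla b|/\nu$. Therefore
$$
|ZZ'+A^2Z^2|\le\Big|\int F_v\mathcal J\,dx\Big|+C\int|\nabla b|\Big(|\nabla v|^2+\frac{F_v^2}\nu+P^2\Big)dx .
$$
By Lemma \ref{Lknown}(1) and \eqref{L4},
$$
\Big|\frac{Z'}Z+A^2\Big|\le CR\|\nabla b\|_2(\sqrt MA+R)\le\frac12A^2+CMR^2(1+\|\nabla b\|_2^2).
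$$
Integration bounds $\sup\ln Z$ and $\int A^2$ by $CMR^4$. The same inequality then bounds $\int|Z'|/Z$, which proves \eqref{Z1}.

\emph{The error.} In $B_R$, the difference $r=u-v$ satisfies $\rho\dot r=\cL_\rho r$ and $r(0)=0$. By \eqref{ul2}, \eqref{env} and Lemma \ref{Lpo} on cells of side $R_1$, we have $\int_0^{T_1}\|r\|_{H^1(B_{3R/4})}^2dt\le CR^4$. Let $\chi_1$ be a cutoff at scale $R$, equal to one on $B_{R/4}$ and supported in $B_{R/2}$. Then $\chi_1r$ satisfies the equation of Lemma \ref{Llin}(1) with
$$
|f|\le C\rho(1+|V|)|r|+C(1+\lambda)|\nabla r|,\qquad |\cQ|\le C(1+\lambda)|r| .
$$
By \eqref{ul1}, $\|f\|_{L^{4/3}}+\|\cQ\|_{L^2}\le C\|r\|_{H^1}$ on unit discs. Both $f$ and $\cQ$ are supported in $B_{R/2}\setminus B_{R/4}$, where $w_0\le e^{-cR}$. Lemma \ref{Llin}(1) gives \eqref{Z2}. \qed

Comparing the localized problems at successive radii improves \eqref{Z2} to a pointwise estimate.

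\begin{Lemma}\label{Lerr}
Let $v=v_{R_0}$ and $r=u-v$. Then $\int_0^{T_1}\|v\|_*^2dt\le R_0^C$, and
$$
\Big(\int_0^{T_1}\|r\|_*^2dt\Big)^{1/2}+\sup_{t\le T_1}\sup_{x\in B_1}\int_{B_1(x)}\frac{\rho|r|}{|x-y|}dy\le Ce^{-cR_0}.
$$
\end{Lemma}
\pf For $R\ge R_0$ let $r_R=v_{2R}-v_R$. By \eqref{Z1} and \eqref{Z3}, there is $N$ with $R\le N\le R^C$ such that both $f=v_R$ and $f=r_R$ satisfy
$$
\sup_{t\le T_1}\|f\|_{L^4(B_3)}+\|\nabla f\|_{L^2(0,T_1;L^4(B_3))}\le e^{N/2}.
$$
The bound for $v$ follows from \eqref{log1}. By \eqref{log1} and \eqref{Z2},
$$
\Big(\int_0^{T_1}\|r_R\|_*^2dt\Big)^{1/2}\le CN^{3/2}e^{-cR}+CNe^{-N/2}.
$$
Splitting at $|x-y|=e^{-2N}$, we also find
$$
\int_{B_1(x)}\frac{\rho|r_R|}{|x-y|}dy\le C\sqrt{NM}\,\|\sqrt\rho r_R\|_{L^2(B_3)}+CMe^{-N}\|r_R\|_{L^4(B_3)} .
$$
Both right sides are at most $Ce^{-cR}$, with a smaller $c$. By \eqref{Z2}, $r=\sum_{k\ge0}r_{2^kR_0}$ in $B_3$, and we sum over $k$. \qed

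\step{Step 6. Upper bound of the density:}

In this step $R=R_0$, $v=v_{R_0}$ and $r=u-v$, unless stated otherwise.

\begin{Lemma}\label{Lpath}
If $C_3$ is large enough, \eqref{disp} holds with $T_1=T'$. Moreover, there is $\tau=c/\ln R$ with the following property. A particle whose label at time $t_0$ is $a$ stays in the disc $B_1$ of the frame of $a$ during $[t_0,t_0+\tau]\cap[0,T']$.
\end{Lemma}
\pf Assume \eqref{disp}, and let $I\subset[0,T_1]$ be an interval. By \eqref{ul2} and \eqref{Z2}, $\int_I\|v\|_{H^1(B_3)}^2dt\le C$. Apply \eqref{log1} with $N(t)=k\ln R+\ln Z(t)$. For a large fixed $k$, \eqref{Z1} and \eqref{Z3} give $\int_Ie^{-N}\|\nabla v\|_{L^4(B_3)}dt\le C/R$. Since $\ln Z\le4\ln R+R^{-4}Z$, we also have $\int_IN\,dt\le C|I|\ln R+CR^{-2}$. With Lemma \ref{Lerr},
$$
\int_I\|u\|_{L^\infty(B_1)}dt\le C(|I|\ln R)^{1/2}+C/R\le\tfrac12,
$$
provided that $|I|\le c/\ln R$ and $C_3$ is large. This proves the second assertion up to time $T_1$.

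The label of a particle thus changes by at most $1/c_1$ in time $\tau$. It follows that $|X(t,y)-\Phi_t(y)|\le C\ln R\le R/2$ on $[0,T_1]$ if $C_3$ is large. This improves \eqref{disp}, so by continuity \eqref{disp} holds on $[0,T']$. \qed

\begin{Lemma}\label{Lden}
We have $M\le C$. Moreover, for every $\epsilon>0$ there is $\tau_\epsilon>0$, depending only on $\epsilon$ and on the quantities on which $C$ depends, such that
\begin{equation}\label{equi}
\sup_a\int_I\big(1+\|\nabla u\|_{L^2(B_3(\Phi_t(a)))}^2\big)dt\le\epsilon\qquad\text{if }I\subset[0,T'],\ |I|\le\tau_\epsilon .
\end{equation}
\end{Lemma}
\pf Fix a particle path $X(t)$ and an interval $I$ of length at most $\tau$. Work in the frame given by Lemma \ref{Lpath}, so that $X(t)\in B_1$ on $I$. We have $F=F_v+F_r$, with $F_r=\nu\dv r$ and $\rho\dot r=\nabla F_r+\mu\nabla^\perp\curl r$.

Apply Lemma \ref{Lker} to $F_r$ with $\ell=1$. By \eqref{Gstar}, \eqref{ul1}, \eqref{Z2} and Lemma \ref{Lerr},
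\begin{equation}\label{Fr}
\begin{aligned}
\Big|\int_IF_r(t,X(t))dt\Big|&\le2\sup_{I\times B_1}|K_1*(\rho r)|+C\int_I\big(\|\nabla r\|_{L^2(B_2)}+M\|u\|_*\|r\|_*\big)dt\\
&\le CR^Ce^{-cR}\le C .
\end{aligned}
\end{equation}

For $F_v$ we use the moving scale $\ell(t)=R^{-k}/Z(t)$, with $k$ to be chosen. By \eqref{Z1}, $1+|\ln\ell|\le C_kR^C$, where the exponent is independent of $k$. By \eqref{log2}, \eqref{Z3} and Morrey's inequality, we have on $B_1$
\begin{align*}
|K_\ell*(\rho v)|+|\ell(\partial_\ell K_\ell)*(\rho v)|&\le CM\ell(1+|\ln\ell|)^{1/2}Z\le C_kR^{C-k},\\
|G_\ell[v,v]|&\le CM\|\nabla v\|_{L^4(B_3)}\,\ell^{1/2}(1+|\ln\ell|)^{1/2}Z\\
&\le C_kR^{C-k/2}Z^{3/2}(1+A)^{1/2}.
\end{align*}
By \eqref{Z1}, the time integrals of $|\ell'/\ell|$ and $Z^{3/2}(1+A)^{1/2}$ are at most $CMR^4$. By \eqref{Gstar} and Lemma \ref{Lerr}, that of $|G_\ell[r,v]|$ is at most $C$. For $k$ large and fixed, Lemma \ref{Lker} therefore gives
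\begin{equation}\label{Fsmall}
\Big|\int_I(F_v-\eta_\ell*F_v)(t,X(t))dt\Big|\le C .
\end{equation}

We may assume that $R^k\ge M^{\beta/2}$. Let $\ell_1=\min\{1,R^k/Z\}$. By \eqref{k1},
$$
\eta_\ell*F_v=\eta_{\ell_1}*F_v+(K_{\ell_1}-K_\ell)*\nabla F_v .
$$
By \eqref{Z3}, the first term is at most $CZ^2$ on $B_1$: use the $L^1$ bound if $\ell_1=1$, and the $L^2$ bound otherwise. The kernel in the second term is supported in $B_{\ell_1}$ and bounded by $C\min\{|z|^{-1},\ell^{-1}\}$. Since $\ell_1/\ell\le R^{2k}$, its $L^2$ norm is at most $C\sqrt{\ln R}$. Hence
\begin{equation}\label{Flarge}
\int_I\|\eta_\ell*F_v\|_{L^\infty(B_1)}dt\le C\int_I\big(Z^2+\sqrt{M\ln R}\,AZ\big)dt\le CMR^4\sqrt{\ln R}.
\end{equation}

We add \eqref{Fr}--\eqref{Flarge} over at most $C\ln R$ intervals. For every particle and every $t\le T'$,
$$
\Big|\int_0^tF(s,X(s))ds\Big|\le CMR^5\le CM^{1+5\varepsilon}.
$$
Now \eqref{flux} gives $M^\beta\le CM^{1+5\varepsilon}$. Since $1+5\varepsilon<\beta$, we conclude that $M\le C$.

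In particular $R_0\le C$. For any $R\ge R_0$, Lemma \ref{Lloc} bounds the integral in \eqref{equi} by $C|I|e^{CR^4}+Ce^{-cR}$. Choose first $R$ and then $\tau_\epsilon$. \qed

\step{Step 7. Higher order estimates:}

We use material derivatives as in Hoff \cite{Hoff}. If $\rho f_i=\partial_j\mathbb T_{ij}$, the continuity equation gives
$\rho\dot f_i=\partial_j(D_t\mathbb T_{ij}+\mathbb T_{ij}\dv u-\mathbb T_{ik}\partial_ku_j)$. Apply this twice to the momentum equation. With $\ddot u=D_t\dot u$,
\begin{equation}\label{dots}
\rho\ddot u=\cL_\rho\dot u+\dv\cQ_1,\qquad \rho D_t\ddot u=\cL_\rho\ddot u+\dv\cQ_2 .
\end{equation}
Since $\rho\le C$,
$$
|\cQ_1|\le C(1+|\nabla u|)^2,\qquad |\cQ_2|\le C(1+|\nabla u|)|\nabla\dot u|+C(1+|\nabla u|)^3 .
$$

If $\cL_\rho f=h+\dv\cQ$, then $\nu\dv f$ and $\curl f$ solve Poisson equations with constant coefficients. Interior estimates for these, followed by the local div-curl estimate, give
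\begin{equation}\label{ell}
\|\nabla f\|_{L^p_\ul}\le C_p\big(\|\nabla f\|_{L^2_\ul}+\|h\|_{L^2_\ul}+\|\cQ\|_{L^p_\ul}\big),\qquad 2\le p<\infty .
\end{equation}
Likewise \eqref{flux} gives, for $j=0,1$ and $2\le p<\infty$,
\begin{equation}\label{ellF}
\|(F,\omega)\|_{W^{j+1,p}_\ul}\le C_p\big(1+\|\nabla u\|_{L^2_\ul}+\|\rho\dot u\|_{W^{j,p}_\ul}\big).
\end{equation}

\begin{Lemma}\label{Lacc}
For $2\le p<\infty$ and $0<t\le T'$,
$$
\|V\|_\infty+\|\nabla u\|_{L^p_\ul}+\|\sqrt\rho\dot u\|_{L^2_\ul}+\sqrt t\,\|\dot u\|_{H^1_\ul}+t\|\dot u\|_{W^{1,p}_\ul}\le C_p .
$$
Moreover, $\sup_a\int_0^{T'}\big(\|\dot u\|_{w_a}^2+t^2\|\ddot u\|_{w_a}^2\big)dt\le C$.
\end{Lemma}
\pf Let $\Gamma(t)=1+\|\sqrt\rho\dot u\|_{L^2_\ul}^2$. By \eqref{cc}, $\Gamma(0)\le C$. Since $\cL_\rho V=\rho\dot u+\dv(P\mathbb I-\St(U))$, Lemma \ref{Llin}(2) gives $\|V\|_{H^1_\ul}^2\le C\Gamma$. The local div-curl estimate, Ladyzhenskaya's inequality for $(F,\omega)$ and \eqref{ellF} then give
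$$
\|\cQ_1\|_{L^2(B_1(x))}^2\le C\big(1+\|\nabla u\|_{L^2(B_3(x))}^2\big)\Gamma .
$$
For $h\ge0$ we have $\int_I\int w_ah\le C\sup_{a'}\int_I\int_{B_1(\Phi_t(a'))}h$. Apply Lemma \ref{Llin}(1) to $\dot u$ on $I=[t_0,t_1]$ with $|I|\le\tau_\epsilon$. By \eqref{equi},
$$
\sup_I\Gamma+\sup_a\int_I\|\dot u\|_{w_a}^2dt\le C\Gamma(t_0)+C\epsilon\sup_I\Gamma .
$$
Fix $\epsilon$ small and iterate a bounded number of times. This bounds $\Gamma$ and $\int\|\dot u\|_{w_a}^2dt$. By \eqref{ell}, $\nabla u$ and $\cQ_1$ are bounded in every $L^p_\ul$ with $p<\infty$, and so $V$ is bounded.

Next let $\Gamma_2=1+\sup_tt\|\sqrt\rho\ddot u\|_{L^2_\ul}$. Apply Lemma \ref{Llin}(2) and \eqref{ell} to the first equation in \eqref{dots}:
$$
t\|\dot u\|_{H^1_\ul}^2+t\|\dot u\|_{W^{1,p}_\ul}\le C_p\Gamma_2 .
$$
Interpolating $L^4$ between $L^2$ and $L^8$, we get $t\|\cQ_2\|_{L^2_\ul}\le C+Ct\|\nabla\dot u\|_{L^4_\ul}\le C\Gamma_2^{5/6}$. The field $r=t\ddot u$ vanishes initially and solves
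$$
\rho\dot r-\cL_\rho r=\dv\big(t\cQ_2+\St(\dot u)+\cQ_1\big).
$$
Lemma \ref{Llin}(1) gives $\Gamma_2^2+\sup_a\int t^2\|\ddot u\|_{w_a}^2dt\le C\Gamma_2^{5/3}$. Hence $\Gamma_2\le C$. \qed

\begin{Lemma}\label{Lhigh}
We have $\int_0^{T'}\|\dv u\|_\infty dt\le C$, and the supremum in \eqref{reg}, taken over $0<t\le T'$, is at most $C$.
\end{Lemma}
\pf Interpolate the bounds of Lemma \ref{Lacc} between the exponents $2$ and $2q$, and use \eqref{ellF}. This gives
$$
\|\dot u\|_{W^{1,q}_\ul}\le Ct^{-\vartheta},\qquad \|\rho\dot u\|_{L^q_\ul}+\|(F,\omega)\|_{W^{1,q}_\ul}+\|\dv u\|_\infty\le Ct^{-\vartheta/2}.
$$
Thus the Jacobian of $X(t,\cdot)$ is bounded above and below. As $V$ is bounded, the particles that occupy a unit disc at one time lie in a disc of radius $C$ at any other time. Consequently
\begin{equation}\label{trans}
\|f(t)\|_{L^q_\ul}\le C\|f(0)\|_{L^q_\ul}+C\int_0^t\|\dot f\|_{L^q_\ul}ds .
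\end{equation}

Let $y_1=e+\|\nabla\rho\|_{L^q_\ul}$. From $\dv u=(F+P)/\nu$ we get
\begin{equation}\label{gdiv}
|\nabla\dv u|\le C|\nabla F|+C(1+|F|)|\nabla\rho| .
\end{equation}
Hence $\|\nabla^2u\|_{L^q_\ul}\le Ct^{-\vartheta/2}y_1$, and Lemma \ref{Lknown}(2) gives $\|\nabla u\|_\infty\le Ct^{-\vartheta/2}\ln y_1$. Since $|D_t\nabla\rho|\le C|\nabla u||\nabla\rho|+C|\nabla^2u|$, \eqref{trans} yields $y_1\le C+C\int_0^ts^{-\vartheta/2}y_1\ln y_1\,ds$. Therefore $y_1\le C$ and $\|\nabla u\|_{W^{1,q}_\ul}\le Ct^{-\vartheta/2}$. By \eqref{gdiv}, Lemma \ref{Lacc} and \eqref{ellF} with $p=2$, also $\|\nabla u\|_{H^1_\ul}\le C$.

Let $y_2=1+\|\rho\|_{W^{2,q}_\ul}$. By \eqref{ellF} we now have $\|(F,\omega)\|_{W^{2,q}_\ul}\le Ct^{-\vartheta}$. The second derivatives of $1/\nu$ and $P/\nu$ are bounded by $C(|\nabla^2\rho|+\rho^{-1}|\nabla\rho|^2)$. By Lemma \ref{Lknown}(3), the $W^{2,q}_\ul$ norms of these two functions are at most $Cy_2$. It follows that $\|\nabla u\|_{W^{2,q}_\ul}\le Ct^{-\vartheta}y_2$. Finally,
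$$
|D_t\nabla^2\rho|\le C\big(|\nabla u||\nabla^2\rho|+|\nabla^2u||\nabla\rho|+|\nabla^3u|\big),
$$
so \eqref{trans} gives $y_2\le C+C\int_0^ts^{-\vartheta}y_2\,ds$. Since $\vartheta<1$, we obtain $y_2\le C$. \qed

\section{Proof of main results}

\noindent{\bf Proof of Theorem \ref{T2}:}

Fix $T<1/\kappa$, take $U_0$ from Lemma \ref{Lref}, and put $V_0=u_0-U_0$. It suffices to prove existence and uniqueness on $[0,T]$.

\emph{Approximation of the data.} We construct smooth data of period $8n$. Choose a smooth $8$-periodic function $\pi$ with $|\pi'|\le1$ and $\pi(s)=s$ on $[-1,1]$, and set
$$
U_0^n(x)=U_0\big(n\pi(x_1/n),\,n\pi(x_2/n)\big).
$$
Then ${\rm Lip}(U_0^n)\le{\rm Lip}(U_0)$, and $U_0^n=U_0$ on $[-n,n]^2$.

Let $\chi_n$ be a cutoff at scale $n$, equal to one on $[-n,n]^2$ and supported in $(-2n,2n)^2$. Put $h=\sqrt{\rho_0}V_0-g$, and let $[\,\cdot\,]_n$ denote periodic extension from $[-4n,4n]^2$. Define
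$$
\rho_0^n=\frac1n+\eta_{1/n}*[\chi_n\rho_0+1-\chi_n]_n,\qquad h^n=\eta_{1/n}*[\chi_nh]_n .
$$
These are bounded in $W^{2,q}_\ul$ and $L^2_\ul$, respectively. They converge to $\rho_0$ locally uniformly and to $h$ in $L^2_{\rm loc}$. We have $\chi_n\rho_0+1-\chi_n\ge\min\{1,\rho_0\}\ge c\rho_0$. Hence the mass condition in \eqref{data} holds uniformly for large $n$, with $4(L_0+1)$ in place of $L_0$.

Let $V_0^n$ be the smooth periodic solution of the elliptic system
\begin{equation}\label{appr}
\rho_0^nV_0^n-\cL_{\rho_0^n}(V_0^n+U_0^n)+\nabla P(\rho_0^n)=\sqrt{\rho_0^n}\,h^n ,
\end{equation}
and put $u_0^n=U_0^n+V_0^n$. At $t=0$ and without its middle term, \eqref{coer} requires only a bounded density satisfying the mass condition. Testing \eqref{appr} with $w_aV_0^n$ therefore gives $\|V_0^n\|_{H^1_\ul}\le C$. The data $(\rho_0^n,u_0^n)$ satisfy \eqref{cc} with $g^n=\sqrt{\rho_0^n}V_0^n-h^n$. Thus \eqref{dep} is bounded uniformly in $n$.

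Any weak $H^1_{\rm loc}$ limit of $V_0^n$ lies in $H^1_\ul$ and solves the limit of \eqref{appr}. By \eqref{cc}, so does $V_0$. Their difference vanishes by \eqref{coer}. Hence $u_0^n\to u_0$ in $L^2_{\rm loc}$.

\emph{Existence.} Let $(\rho^n,u^n)$ be the solution given by Lemma \ref{Lknown}(4). By Lemma \ref{Lhigh}, $\rho^n\ge c/n$ for $t\le T$ as long as it exists. By Lemmas \ref{Lacc} and \ref{Lhigh} it therefore exists on $[0,T]$, and their estimates hold uniformly in $n$.

In particular $|u^n|\le C(1+|x|)$. The derivatives $\partial_t\rho^n$, $\partial_tu^n$ and $t\partial_t\dot u^n$ are bounded in $L^2(0,T;L^2_{\rm loc})$. By the Aubin-Lions lemma, along a subsequence, $\rho^n,\nabla\rho^n,u^n$ converge locally uniformly on $[0,T]\times\R^2$, and $\nabla u^n,\nabla^2u^n,\dot u^n$ converge locally uniformly on $(0,T]\times\R^2$. The limit is a classical solution of \eqref{CNS}--\eqref{ID}. It satisfies \eqref{reg} by lower semicontinuity, and hence \eqref{uniq}, since $q>2$ and $\vartheta<1$.

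\emph{Uniqueness.} Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be classical solutions with the same data, both satisfying \eqref{uniq}. Integrating $\dot V=\dot u-V\cdot\nabla U$ along paths shows that $u-U$ is bounded, and so is $\tilde u-U$. Labels therefore move a bounded distance. By \eqref{data}, the bounds \eqref{ul1} hold for some large $R_1$. Thus Lemma \ref{Llin} applies, with constants depending on the solutions. Its integrations by parts are justified by the exponential weight.

Put $r=u-\tilde u$, $\varrho=\rho-\tilde\rho$ and $\tilde f=\tilde u_t+\tilde u\cdot\nabla\tilde u$. Then $r$ is bounded, and
\begin{align*}
\dot\varrho&=-\varrho\dv u-\tilde\rho\dv r-r\cdot\nabla\tilde\rho,\\
\rho\dot r-\cL_\rho r&=-\rho\,r\cdot\nabla\tilde u-\varrho\tilde f+\nabla\big[(\lambda(\rho)-\lambda(\tilde\rho))\dv\tilde u-P(\rho)+P(\tilde\rho)\big].
\end{align*}
With $w=w_0$, let $\mathcal R(t)=\sup_{s\le t}\int w\rho|r|^2dx+\int_0^t\|r\|_w^2ds$. Multiplying the first equation by $w\varrho$ and using Gronwall's inequality gives $\int w\varrho^2(t)\,dx\le Ct\mathcal R(t)$. The functions $\lambda$ and $P$ are Lipschitz on bounded intervals. Lemma \ref{Llin}(1) now yields
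$$
\mathcal R(t)\le C\int_0^t\big(1+\|\nabla\tilde u\|_\infty^2+s\|\tilde f\|_\infty^2\big)\mathcal R(s)\,ds .
$$
By \eqref{uniq}, $\mathcal R\equiv0$. Hence $r=0$ and $\varrho=0$. \qed

\noindent{\bf Proof of Theorem \ref{T1}:}

Here $\kappa=0$ and \eqref{data} holds. So does \eqref{cc}, with $g=\rho_0^{-1/2}(\cL_{\rho_0}u_0-\nabla P(\rho_0))\in L^2_\ul$. Theorem \ref{T2} gives the global solution and its uniqueness. We may take $U_0=0$, so $u=V$ is bounded on $[0,T]\times\R^2$. Finally,
$$
\rho(t,X(t,y))=\rho_0(y)\exp\Big(-\int_0^t\dv u(s,X(s,y))\,ds\Big),
$$
and \eqref{reg} gives the positive upper and lower bounds for the density. \qed

\end{document}
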